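\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\title{A short proof of Khrystik's bound for the length\\ of a finite-dimensional associative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be an algebra of dimension $d$ in which the largest degree of a minimal polynomial is $m>1$. Khrystik proved that, over a field with more than $m$ elements, the length of $\A$ is at most $\max\{k(m-1),\,d/(k+1)+k-1\}$ for every $k$. His proof rests on a structure theorem for finite words of small complexity and on a theorem of Lev\'e and S\'e\'ebold. We give a short self-contained proof that uses neither. They are replaced by one elementary inequality, $f_W(j)\geq\min\{j+1,f_W(n)\}$ for $j\leq n$, where $f_W(j)$ counts the distinct factors of length $j$ of a finite word $W$. Khrystik's two main theorems on words also follow in a few lines.
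\end{abstract}

\section{Introduction}\label{sec:intro}

A word that never repeats its long factors should have many short factors as well. We show that a simple inequality expressing this principle is all the combinatorics needed for Khrystik's general bound on the length of an algebra. We begin with the algebraic setting.

Throughout, $\A$ is a finite-dimensional associative algebra with identity over a field $\F$. A word over $\cS\subseteq\A$ is a finite string of elements of $\cS$. Words are compared and counted as strings. In a linear relation a word stands for the product of its letters, and the empty word stands for $1$. We write $\cL_i(\cS)$ for the span of the words of length at most $i$, and $\cL(\cS)$ for the span of all words. The least $i$ with $\cL_i(\cS)=\cL(\cS)$ is denoted by $l(\cS)$.

\begin{Definition}
The \emph{length} $l(\A)$ is the maximum of $l(\cS)$ over all $\cS$ with $\cL(\cS)=\A$.
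\end{Definition}

Let $d=\dim\A$, and let $m=m(\A)$ be the largest degree of the minimal polynomial of an element of $\A$. Paz \cite{Paz} bounded the length of the full matrix algebra, and Pappacena \cite{Pap} bounded $l(\A)$ in terms of $d$ and $m$. Both counted linearly independent words. Khrystik \cite[Theorem 7.7]{Kh} refined the count and proved that, if $|\F|>m>1$, then for every $k$
\begin{equation}\label{eq:main}
l(\A)\leq\max\left\{k(m-1),\ \frac{d}{k+1}+k-1\right\}.
\end{equation}
We give a simpler proof of \eqref{eq:main} under the same hypotheses.

Section~\ref{sec:words} fixes the terminology for words. Section~\ref{sec:ineq} proves the basic inequality and derives the finite Morse--Hedlund theorem of \cite{Kh} from it. In Section~\ref{sec:total} we sum the inequality to bound the total number of factors. Section~\ref{sec:known} recalls earlier bounds for the length, Section~\ref{sec:proof} proves \eqref{eq:main}, and Section~\ref{sec:compare} compares the two proofs. The proof of \eqref{eq:main} consists of Lemma~\ref{lem:key} and Sections~\ref{sec:total} and~\ref{sec:proof}. It relies on no cited result.

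\section{Factors of finite words}\label{sec:words}

We write $|W|$ for the length of a word $W$. If $W=XUY$, then $U$ is a \emph{factor} of $W$, and it is a \emph{suffix} when $Y$ is empty. The number of distinct factors of length $j$ is $f_W(j)$. Thus $f_W(0)=1$, and $f_W(j)=0$ for $j>|W|$. The \emph{total complexity} of $W$ is $c(W)=\sum_{j\geq0}f_W(j)$.

A factor is \emph{repeated} if it occurs in $W$ at two different positions. A factor $U$ is \emph{special} if $Ua$ and $Ub$ are factors for two different letters $a,b$. Every suffix of a special factor is special.

A word $Z=z_1\dots z_s$ has \emph{period} $p$, where $1\leq p\leq s$, if $z_i=z_{i+p}$ for all $i\leq s-p$. For $\alpha\geq1$, we say that $W$ \emph{avoids $\alpha^+$-powers} if every factor with a period $p$ has length at most $\alpha p$.

\begin{Remark}\label{rem:period}
Suppose that a word of length $n+k$ has a repeated factor of length $n\geq1$. The two occurrences start at some distance $p$ with $1\leq p\leq k$. The shortest segment containing both has length $n+p$ and period $p$.
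\end{Remark}

Morse and Hedlund \cite{MH} proved that an infinite word with $f_W(n)\leq n$ for some $n$ is ultimately periodic. The usual proof observes that every factor extends to the right, so that special factors force $f_W$ to grow. In a finite word a suffix may fail to extend, and $f_W$ eventually decreases. The shape of $f_W$ in this case was studied by de Luca \cite{dL} and by Lev\'e and S\'e\'ebold \cite{LS}.

\section{An inequality of Morse--Hedlund type}\label{sec:ineq}

The following inequality can be read off from the description of $f_W$ in \cite[Proposition 3.3]{LS}, but it is much easier to prove directly.

\begin{Lemma}\label{lem:key}
Let $W$ be a finite word and $0\leq j\leq n$. Then
$$f_W(j)\geq\min\{j+1,\ f_W(n)\}.$$
\end{Lemma}

\begin{proof}
We use induction on $|W|$. The claim is trivial if $j=0$ or $|W|<n$, so let $1\leq j\leq n\leq|W|$.

If the suffix of length $j$ is not repeated, delete the last letter of $W$. This lowers $f_W(j)$ by exactly one and $f_W(n)$ by at most one, so the claim follows by induction.

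If no factor of length $j$ is special, then a factor of length $n$ is determined, letter by letter, by its first $j$ letters. Hence $f_W(j)\geq f_W(n)$.

In the remaining case the suffix of length $j$ is repeated and some factor $B$ of length $j$ is special. For each $i<j$, every factor of length $i$ then extends to the right by a letter, and the suffix of $B$ of length $i$ extends in at least two ways. Hence $1=f_W(0)<f_W(1)<\dots<f_W(j)$, and $f_W(j)\geq j+1$.
\end{proof}

The structure theorem of \cite{Kh} is not needed below, but it is now a quick consequence. The next statement is \cite[Theorem 4.2]{Kh}, and its case $r=n$ is \cite[Theorem 3.3]{Kh}.

\begin{Theorem}\label{thm:MH}
Let $|W|=l$ and $1\leq r\leq n\leq l-r$. Then $f_W(n)\leq r$ if and only if $W=XZY$, where $Z$ has a period $p$ with $|X|+p+|Y|\leq r$.
\end{Theorem}

\begin{proof}
Let $f_W(n)\leq r$. Since $r<n+1$, Lemma~\ref{lem:key} for the lengths $n\leq l-r$ gives $f_W(l-r)\leq r$. There are $r+1$ positions for a factor of length $l-r$, so one such factor is repeated. Remark~\ref{rem:period} gives $W=XZY$, where $Z$ has period $p$ and length $l-r+p$. Thus $|X|+p+|Y|=r$.

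Conversely, the leftmost occurrence of a factor of length $n$ either starts within the first $|X|+p$ letters or ends in $Y$, since otherwise it could be moved $p$ places to the left inside $Z$. Hence $f_W(n)\leq|X|+p+|Y|$.
\end{proof}

\section{Total complexity and repeated factors}\label{sec:total}

\begin{Theorem}\label{thm:count}
Let $n\geq1$ and $k\geq0$. If a word $W$ of length $n+k$ has no repeated factor of length $n$, then $c(W)\geq(k+1)(n+1)$.
\end{Theorem}

\begin{proof}
No factor of length $j\geq n$ is repeated, so
$$f_W(j)=n+k-j+1\qquad(n\leq j\leq n+k).$$
In particular $f_W(n)=k+1$, and Lemma~\ref{lem:key} gives
$$f_W(j)\geq\min\{j,k\}+1\qquad(0\leq j\leq n).$$
In both ranges, $f_W(j)$ is at least the number of integer points of the rectangle $[0,k]\times[0,n]$ on the line $x+y=j$. Summing over $j$ counts all $(k+1)(n+1)$ points.
\end{proof}

The following is \cite[Theorem 5.4]{Kh}, without the assumption $k\leq l/2$ made there.

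\begin{Corollary}\label{cor:power}
Let $\alpha\geq1$, and let $k\geq0$ be an integer. If a word $W$ of length $l>k\alpha$ avoids $\alpha^+$-powers, then $c(W)\geq(k+1)(l-k+1)$.
\end{Corollary}

\begin{proof}
Put $n=l-k$, so that $n>k(\alpha-1)\geq0$. By Remark~\ref{rem:period}, a repeated factor of length $n$ would give a factor with a period $p\leq k$ and length $n+p>p(\alpha-1)+p=\alpha p$. There is no such factor, so Theorem~\ref{thm:count} applies.
\end{proof}

\begin{Example}
For $1\leq k\leq n$, the word $a^nba^{k-1}$ has no repeated factor of length $n$. It has $k(n+1)$ factors containing $b$ and $n+1$ other factors. So Theorem~\ref{thm:count} is sharp.
\end{Example}

\section{Earlier bounds for the length}\label{sec:known}

Paz \cite{Paz} proved that $l(M_n(\F))\leq\lceil(n^2+2)/3\rceil$ and conjectured the value $2n-2$. For an arbitrary algebra with $m>1$, Pappacena \cite{Pap} obtained
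$$l(\A)<m\sqrt{\frac{2d}{m-1}+\frac14}+\frac m2-2.$$
As shown in \cite[Section 8]{Kh}, for $|\F|>m$ these bounds follow from \eqref{eq:main} with $k=2$ and $k=\lfloor\sqrt{d/m}\rfloor$, respectively. The choices $k=0$ and $k=1$ give $d-1$ and $\max\{m-1,d/2\}$.

Much more is known for $M_n(\F)$. Shitov \cite{Sh} proved the bound $2n\log_2n+4n$, and a recent preprint of Vorotnikov, Glebskii, Shipova and Afanasev \cite{VGSA} gives $(3/\sqrt2)n-2$. These results concern full matrix algebras and do not contain \eqref{eq:main}.

\section{Proof of the general upper bound}\label{sec:proof}

Let $\cS\subseteq\A$ be finite and linearly ordered, and write $\cL_i=\cL_i(\cS)$.

\begin{Definition}
A nonempty word $W$ over $\cS$ is \emph{reducible} if $W\in\cL_{|W|-1}$, and \emph{irreducible} otherwise.
\end{Definition}

A word with a reducible factor is reducible. If $l(\cS)\geq1$, then there is an irreducible word of length $l(\cS)$.

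The first lemma is a version of \cite[Lemma 7.4]{Kh}. The idea of cancelling an invertible element comes from there. We shift one element by a scalar instead of shifting all the generators.

\begin{Lemma}\label{lem:power}
If $|\F|>m>1$, then every irreducible word avoids $(m-1)^+$-powers.
\end{Lemma}

\begin{proof}
A word with period $p$ and length greater than $p(m-1)$ begins with $(aV)^{m-1}a$, where $a$ is a letter and $|V|=p-1$. It suffices to show that $(aV)^{m-1}a\in\cL_{p(m-1)}$. For $p=1$ this says $a^m\in\cL_{m-1}$, which is true by the definition of $m$.

Let $p>1$. Since $|\F|>m$, some $\lambda\in\F$ is not a root of the minimal polynomial of $V$. Then $y=V-\lambda$ is invertible, and $y^{-1}$ is a polynomial in $V$ of degree less than $m$. By the definition of $m$, we have $(ay)^m=\sum_{i=0}^{m-1}\gamma_i(ay)^i$ with $\gamma_i\in\F$. Multiplying on the right by $y^{-1}$ gives
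$$(ay)^{m-1}a=\gamma_0y^{-1}+\sum_{i=1}^{m-1}\gamma_i(ay)^{i-1}a.$$
The right side lies in $\cL_{p(m-1)}$. The left side is $(aV)^{m-1}a$ plus a linear combination of shorter words.
\end{proof}

The second lemma is standard; see \cite[Lemma 7.6]{Kh} and compare \cite[Section 2.1]{VGSA}. We include its proof.

\begin{Lemma}\label{lem:indep}
Let $W$ be the lexicographically first irreducible word of length $l=l(\cS)\geq1$. Then $c(W)\leq\dim\cL(\cS)$.
\end{Lemma}

\begin{proof}
Order words first by length and then lexicographically. If the distinct factors of $W$ were linearly dependent, one of them, say $U$, would be a linear combination of earlier words $U'$. Write $W=XUY$. Then $W$ is a linear combination of the words $XU'Y$. These all precede $W$, so they lie in $\cL_{l-1}$ by the choice of $W$. Hence $W$ is reducible, a contradiction.
\end{proof}

\begin{Theorem}[{Khrystik \cite[Theorem 7.7]{Kh}}]\label{thm:main}
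Let $\A$ be a finite-dimensional associative unital $\F$-algebra with $d=\dim\A$, $m=m(\A)>1$ and $|\F|>m$. Then for every integer $k\geq0$,
$$l(\A)\leq\max\left\{k(m-1),\ \frac{d}{k+1}+k-1\right\}.$$
\end{Theorem}

\begin{proof}
Let $\cS$ generate $\A$. Passing to a finite subset with the same span changes no $\cL_i(\cS)$, so we may take $\cS$ finite. Suppose that $l=l(\cS)>k(m-1)$, and let $W$ be the word of Lemma~\ref{lem:indep}. By Lemma~\ref{lem:power}, Corollary~\ref{cor:power} applies to $W$ with $\alpha=m-1$. Therefore
$$d\geq c(W)\geq(k+1)(l-k+1),$$
that is, $l\leq d/(k+1)+k-1$.
\end{proof}

\section{Comparison with the original proof}\label{sec:compare}

The passage from algebras to words in Section~\ref{sec:proof} follows \cite{Kh}. The simplification lies in the count of factors, which occupies Sections 3--5 of that paper. There, the words with $f_W(n)\leq n$ are first classified by induction on $n$. The classification is extended with the help of the Lev\'e--S\'e\'ebold theorem. Three lemmas then apply it to short, middle and long factors, and the case $m=2$ is treated separately.

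Here periodicity enters the count only at the single length $l-k$, where a repetition gives a forbidden power at once. So $f_W(l-k)=k+1$, and Lemma~\ref{lem:key} carries this value to all shorter lengths. The ingredients of that lemma are familiar: counting special factors is classical, and deleting unrepeated suffixes also occurs in the proof of \cite[Theorem 3.3]{Kh}. The gain comes from applying them to an inequality that survives the deletion of a letter. No classification of words is then needed, nor the theorem of \cite{LS}, nor a separate case for $m=2$.

\begin{Remark}
In \cite[Corollary 7.8]{Kh} the bound is also stated for $l(\cS)$, with $d=\dim\cL(\cS)$ and with $m$ replaced by the largest degree $m^*$ of the minimal polynomial of a \emph{word} over $\cS$. This variant needs a correction. Take the quotient of $\F\langle a,b\rangle$ by all words that are not factors of $ababa$, and let $\cS=\{a,b\}$. Then $d=10$, $m^*=3$ and $l(\cS)=5$, whereas the bound for $k=2$ would be $13/3$.

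What does hold, over any field and for $m^*>1$ and $k\geq1$, is
$$l(\cS)\leq\max\left\{km^*-1,\ \frac{d}{k+1}+k-1\right\}.$$
Indeed, let $l=l(\cS)\geq km^*$, and take $W$ as in Lemma~\ref{lem:indep}. A repeated factor of length $l-k$ would give a factor with a period $p\leq k$ and length $l-k+p\geq pm^*$. This factor would contain a word $U^{m^*}$ with $|U|=p$, which is reducible. Hence Theorem~\ref{thm:count} gives $d\geq c(W)\geq(k+1)(l-k+1)$.
\end{Remark}

\end{document}
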